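\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Dyonic Black Holes in the Vector-Tensor Horndeski Theory:\\ General Solution and Sharp Mass Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain all static, spherically symmetric, asymptotically flat black holes of the vector-tensor Horndeski theory, for arbitrary magnetic charge $P$, electric charge $Q$ and coupling $\gamma$. The solution is an explicit series of iterated integrals whose first term is the known magnetic solution. We prove that it converges geometrically on the whole exterior of every black hole, extremal ones included. We also prove that for $\gamma Q\neq0$ it has no finite expression in terms of quadratures, elliptic functions and solutions of linear differential equations. We derive a variational formula for the mass and the first law at finite coupling, and show that the extremal mass lies below the Reissner-Nordstr\"om value for all $\gamma>0$ and above it for all $\gamma<0$. The greatest lower bound on the mass of dyons with given $P$ is found in closed form. It shows that the limit $Q\to0$ is singular: for $\gamma>0$ magnetic black holes can have arbitrarily negative mass, whereas any electric charge, however small, enforces $M>-0.23\sqrt{2\gamma\kappa}$. Finally, non-extremal dyons with a single horizon exist if and only if $\gamma<0$ and $|P|\geq2|\gamma|^{1/2}+\sqrt7\,|Q|/3$.
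\end{abstract}

\section{Introduction}

A direct coupling of the electromagnetic field to curvature usually raises the order of the field equations. Horndeski \cite{H76} showed that there is a single gauge-invariant exception which reduces to Maxwell's theory in flat space. In the conventions of Ref.~\cite{Verbin} its action is
\be
\int d^4x\sqrt{-g}\left[\frac{R}{2\kappa}-\frac14F_{\mu\nu}F^{\mu\nu}
-\frac{\gamma\kappa}{4}\left(F_{\mu\nu}F^{\rho\sigma}R^{\mu\nu}{}_{\rho\sigma}-4F_{\mu\rho}F^{\nu\rho}R^\mu{}_\nu+F_{\mu\nu}F^{\mu\nu}R\right)\right],
\label{action}
\ee
with $\kappa=8\pi G$ and dimensionless $\gamma$. The coupling breaks electric-magnetic duality, so a black hole (BH) depends on its two charges separately. We treat (\ref{action}) as an exact classical theory.

The magnetic case, first considered in Ref.~\cite{H78m}, leads to linear equations. Feng and L\"u \cite{FL} and Verbin \cite{Verbin} solved them in terms of hypergeometric functions. Verbin used this solution to determine the horizons, masses and temperatures for both signs of $\gamma$, and found BHs of negative mass.

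An electric charge makes the problem non-linear. The purely electric solutions have been studied by local expansions, phase portraits and numerical integration \cite{H78e,MHS,BBL,Verbin}. In particular, Balakin, Bochkarev and Lemos \cite{BBL} wrote the problem as an Abel equation and gave a series in $1/r$, which converges at sufficiently large distances. For dyons, Feng and L\"u \cite{FL} found the solution and checked the first law to first order in $\gamma$, and to second order in the charges. Chen, De Felice and Tsujikawa \cite{CDT} constructed dyonic examples numerically and derived stability conditions for the two pure cases. Stashko, Konoplya and Hertzberg \cite{SKH} recently refined these conditions and computed quasinormal modes, again with a numerical electric background. To our knowledge, no global solution at finite coupling has been given for asymptotically flat BHs with electric charge, and the absence of a closed form has not been proved.

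Here we solve the problem for all values of the parameters. In Sec.~\ref{model} we determine exactly which BHs exist and give their metric as a globally convergent series. Sec.~\ref{thermo} treats the mass, the temperature and the first law. Secs.~\ref{pos} and \ref{neg} give the mass bounds and the interior structure for $\gamma>0$ and $\gamma<0$. Several of these properties are discontinuous at $Q=0$ and cannot be inferred from the magnetic solution by continuity. Sec.~\ref{comp} compares the results with the two pure cases, and Sec.~\ref{concl} concludes. The appendices prove the convergence of the series and the absence of a closed form.

\section{The Model: Dyonic Spherically-Symmetric Solutions}\label{model}

\subsection{Ansatz and Field Equations}

We take
\be
ds^2=f(r)a^2(r)dt^2-\frac{dr^2}{f(r)}-r^2d\Omega_2^2,\qquad A={\cal V}(r)dt+P(1-\cos\theta)d\phi ,
\ee
with $P,Q\geq0$, and use the abbreviations
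\be
\beta=2\gamma\kappa,\qquad p=\sqrt{\kappa/2}\,P,\qquad q=\sqrt{\kappa/2}\,Q,\qquad \rho=\sqrt{p^2+q^2},
\ee
\be
z=\frac{\beta p^2}{r^4},\qquad N=1+z,\qquad W=r^2+\beta(1-f).
\ee
Our $p$ and $q$ are lengths, as is the mass $M$. The dimensionless parameters with the same names in Ref.~\cite{Verbin} are $p/\sqrt{|\beta|}$ and $q/\sqrt{|\beta|}$. The extremal Reissner-Nordstr\"om (RN) mass is $\rho$.

The field equations are
\begin{align}
Nrf'+(1-6z)f&=1-\frac{p^2}{r^2}-\frac{q^2}{W},\label{Ef}\\
Nr\frac{a'}{a}&=-3z+\frac{\beta q^2}{W^2},\label{Ea}\\
W{\cal V}'&=-Qa .\label{EV}
\end{align}
They are a rearrangement of Eqs.~(2.8)--(2.11) of Ref.~\cite{CDT}, whose coupling constant is $\beta/8$, and they reduce to those of Ref.~\cite{Verbin} when either charge vanishes. In terms of $W$, Eq.~(\ref{Ef}) reads
\be
NrW'=3r^2(1-z)-6\beta z-(1-6z)W+\frac{\beta q^2}{W}.\label{EW}
\ee

By a BH we mean a solution which is smooth for $r\geq r_H>0$, with $f(r_H)=0$, $f>0$ for $r>r_H$, $a>0$, and $f,a\to1$ at infinity. \emph{Unless stated otherwise we assume $\beta\neq0$ and $q>0$.} Then $W$ cannot vanish, by (\ref{EV}), so $W>0$ for $r\geq r_H$.

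We also have $N>0$ there. Indeed, $N$ vanishes only if $\beta<0$, at $r_s=(|\beta|p^2)^{1/4}$. A solution regular at that point obeys $7W+|\beta|q^2/W=6(r_s^2+\beta)$ by (\ref{EW}). This gives $W<r_s^2+\beta$, that is $f(r_s)<0$.

It is convenient to use the variables
\be
y=rN^{7/4}f,\qquad w=rN^{7/4}W ,
\ee
and three known functions:
\begin{align}
Y(r)&=r\,F\!\left(-\tfrac34,-\tfrac14,\tfrac34,-z\right)+\frac{p^2}{r}F\!\left(-\tfrac34,\tfrac14,\tfrac54,-z\right),\label{Y}\\
U(r)&=rN^{7/4}(r^2+\beta)-\beta Y(r),\qquad k(r)=rN^{5/2},\label{U}
\end{align}
where $F$ is the Gauss hypergeometric function. They satisfy $Y=r+O(1/r)$, $U=r^3+O(1/r)$ and
\be
Y'=N^{3/4}\left(1-\frac{p^2}{r^2}\right),\qquad U'=3N^{3/4}\left[r^2(1-z)-2\beta z\right].\label{YU}
\ee
The magnetic solution of Refs.~\cite{FL,Verbin} is $y=Y-2M$, or $w=U+2\beta M$. With electric charge, Eq.~(\ref{Ef}) takes either of the forms
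\be
y'=N^{3/4}\left(1-\frac{p^2}{r^2}-\frac{q^2}{W}\right),\qquad\quad w'=U'+\beta q^2\frac{k}{w}.\label{Eyw}
\ee
An asymptotically flat solution of mass $M$ therefore obeys
\be
y=Y-2M+q^2\int_r^\infty\frac{N^{3/4}}{W}\,dr,\qquad w=U+2\beta M-\beta q^2\int_r^\infty\frac{k}{w}\,dr,\label{int}
\ee
\be
a=N^{3/4}\exp\left(-\beta q^2\int_r^\infty\frac{dr}{rNW^2}\right).\label{a}
\ee

Infinity is a regular point of the problem. With $s=1/r$ and $m=(Y-y)/2$ we have
\be
\frac{dm}{ds}=-\frac{q^2N^{3/4}}{2\left[1+\beta s^2-\beta s^3N^{-7/4}(Y-2m)\right]},\qquad m|_{s=0}=M,\label{ms}
\ee
and the right-hand side is analytic near $s=0$. Thus every real $M$ defines exactly one solution. We denote by $(r_{min},\infty)$ the largest interval on which it exists with $N>0$ and $W>0$. On each interval $[r_1,\infty]$ with $r_1>r_{min}$, it persists under small changes of the parameters and depends smoothly on them.

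\subsection{Domain of Existence of the Black Holes}\label{exist}

At a zero of $f$, Eq.~(\ref{Ef}) reduces to the local relation \cite{FL,CDT}
\be
Nrf'=\Delta(r)\equiv1-\frac{p^2}{r^2}-\frac{q^2}{r^2+\beta}.\label{Delta}
\ee
In the relevant range $r^2+\beta>0$ the function $\Delta$ is strictly increasing. It changes sign at
\be
r_{ext}^2=\tfrac12\left[\rho^2-\beta+\sqrt{(\rho^2-\beta)^2+4\beta p^2}\right].\label{rext}
\ee
The only exception is $p=0$, $q^2\leq\beta$, where $r_{ext}=0$ and $\Delta>0$ for all $r>0$. For $\beta<0$ we have $r_{ext}^2>\max(p^2,|\beta|)\geq r_s^2$. An event horizon must obey $r_H\geq r_{ext}$, and this is also sufficient:
\begin{quote}
\emph{For given charges there is exactly one BH for each positive $r_H\geq r_{ext}$, and there are no others. The mass increases strictly and without bound with $r_H$.}
\end{quote}

Suppose first that $f(r_0)=0$ with $r_0\geq r_{ext}$. Then $f>0$ just to the right of $r_0$, since either $f'(r_0)>0$, or $f'(r_0)=0$ and $Nrf''=\Delta'>0$. A next zero would need $f'\leq0$, contrary to (\ref{Delta}). So $f>0$ for all $r>r_0$. In the same way, a zero at $r_0\leq r_{ext}$ implies $f>0$ for all $r<r_0$. Consequently $f$ has at most two zeroes in $(r_{min},\infty)$, and a non-extremal BH has an inner horizon precisely when $f$ is positive near $r_{min}$.

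Now integrate outwards from $f(r_H)=0$, $r_H\geq r_{ext}$. As long as $W>0$ we have $0\leq y\leq Y(r)-Y(r_H)$, so $f$ is bounded. Moreover, $W$ cannot approach zero at finite $r$. For $\beta<0$ this follows from $W\geq r^2+\beta$. For $\beta>0$ it follows from (\ref{Eyw}), which gives $w'>0$ when $w$ is small. The solution therefore extends to infinity with $W\sim r^2$. Hence $y-Y$ has a finite limit $-2M$ and $f\to1$.

Different solutions of (\ref{ms}) never meet, even at $s=0$, so a larger $r_H$ gives a larger $M$. Finally, $2M>Y(r_H)\to\infty$ by (\ref{int}). This proves the statement. When $r_{ext}>0$, BHs thus exist exactly for $M\geq M_{ext}(p,q)$, where $M_{ext}$ is the mass of the solution with $r_H=r_{ext}$.

\subsection{Solutions of the Field Equations}\label{sol}

We expand about a magnetic solution $w_0$ in powers of $\varepsilon=|\beta|q^2$. Such an expansion would ordinarily be limited to small charge. We avoid this limitation by choosing $w_0$, and the direction of integration, so that all corrections have the same sign:
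\be
\begin{array}{lll}
\gamma>0:\quad & w_0=U+2\beta M,\quad & \displaystyle{\cal I}[h](r)=\int_r^\infty h\,dr,\\[10pt]
\gamma<0: & w_0=U+\beta Y(r_H),\quad & \displaystyle{\cal I}[h](r)=\int_{r_H}^r h\,dr .
\end{array}\label{choice}
\ee
In both cases $u=w_0-w$ obeys
\be
u=\varepsilon\,{\cal I}\!\left[\frac{k}{w_0-u}\right].\label{ueq}
\ee
Writing $u=\sum_{n\geq1}\varepsilon^nu_n$ and $1/w=\sum_{n\geq0}\varepsilon^nv_n$ gives the recursion
\be
v_0=\frac1{w_0},\qquad u_n={\cal I}[k\,v_{n-1}],\qquad v_n=\frac1{w_0}\sum_{j=1}^nu_jv_{n-j}.\label{rec}
\ee
The coefficients are non-negative and independent of $q$. The first three are
\be
u_1={\cal I}\!\left[\frac{k}{w_0}\right],\qquad u_2={\cal I}\!\left[\frac{ku_1}{w_0^2}\right],\qquad u_3={\cal I}\!\left[\frac{ku_2}{w_0^2}+\frac{ku_1^2}{w_0^3}\right].
\ee
Once $f$ is known, $a$ and ${\cal V}$ follow from (\ref{a}) and (\ref{EV}). The convergence statements below are proved in Appendix~\ref{A}.

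\subsubsection{$f(r)$ for $\gamma>0$}

For every $M$, $p$ and $q$,
\be
f(r)=\frac{1}{rN^{7/4}}\left[Y(r)-2M+\frac1\beta\sum_{n=1}^\infty(\beta q^2)^nu_n(r)\right].\label{solpos}
\ee
The series converges on all of $(r_{min},\infty)$, which includes the interior of the BH. The convergence is uniform and geometric on every $[r_1,\infty)$ with $r_1>r_{min}$. If the solution with the same $M$ and $p$ and a larger charge $\bar q$ extends down to $r$, then
\be
0\leq u(r)-\sum_{j=1}^n\varepsilon^ju_j(r)\leq\left(\frac{q}{\bar q}\right)^{2n+2}w_0(r).\label{err}
\ee

\subsubsection{$f(r)$ for $\gamma<0$}

For every $p$, $q$ and $r_H\geq r_{ext}$,
\be
f(r)=\frac{1}{rN^{7/4}}\left[Y(r)-Y(r_H)-\frac1{|\beta|}\sum_{n=1}^\infty(|\beta|q^2)^nu_n(r)\right],\label{solneg}
\ee
\be
2M=Y(r_H)+\frac1{|\beta|}\sum_{n=1}^\infty(|\beta|q^2)^nu_n(\infty).
\ee
The convergence is uniform and geometric on $[r_H,\infty]$, also in the extremal case. The estimate (\ref{err}) holds with $\bar q^2=(r_H^2+\beta)(1-p^2/r_H^2)$, the extremal charge for the given $r_H$.

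\section{Mass, Temperature and the First Law}\label{thermo}

The mass can also be characterized without solving the field equations. For any continuous function $E(r)=O(r^{-2})$ on $[r_H,\infty)$, define
\be
a_E=N^{3/4}\exp\left(-\beta\int_r^\infty\frac{E^2dr}{rN}\right),
\ee
\be
{\cal M}[E]=\frac{r_H}{2}+\frac12\int_{r_H}^\infty\left\{1-a_E\left[1-\frac{p^2}{r^2}-2qE+(r^2+\beta)E^2\right]\right\}dr .\label{func}
\ee
Then, for both signs of $\gamma$,
\be
M(r_H,p,q)=\max_E{\cal M}[E].\label{var}
\ee
This is an analogue of Dirichlet's principle, obtained by the quasilinearization idea of Bellman and Kalaba \cite{BK}. Eq.~(\ref{Ef}), together with $\beta f=r^2+\beta-W$ and $(Nr)'=1-3z$, gives the identity
\be
(a_ENrf)'=a_E\left[1-\frac{p^2}{r^2}-2qE+(r^2+\beta)E^2-\frac{(q-EW)^2}{W}\right].
\ee
The function $a_ENrf$ vanishes at $r_H$ and equals $r-2M+o(1)$ at infinity. Hence
\be
M={\cal M}[E]+\frac12\int_{r_H}^\infty a_E\frac{(q-EW)^2}{W}\,dr .
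\ee
Since $W>0$, this proves (\ref{var}). The maximum is attained only at the true electric field $E=q/W$, for which $a_E=a$.

The temperature $T=a(r_H)f'(r_H)/4\pi$ follows from (\ref{a}) and (\ref{Delta}):
\be
T=\frac{\Delta(r_H)}{4\pi\,(r_H^4+\beta p^2)^{1/4}}\exp\left(-\beta q^2\int_{r_H}^\infty\frac{dr}{rNW^2}\right).
\ee
Because $M-{\cal M}[E]$ is non-negative and vanishes on the solution, first derivatives of $M$ can be computed from (\ref{func}) at fixed $E$. We find $\partial M/\partial r_H=a(r_H)\Delta(r_H)/2=2\pi r_HN(r_H)T$ and $\partial M/\partial q=\int_{r_H}^\infty aE\,dr$. At fixed magnetic charge, and with $G=1$, this is the first law
\be
dM=TdS+\Phi\,dq,\qquad S=\pi r_H^2\left(1-\frac{\beta p^2}{r_H^4}\right),\qquad\Phi=q\int_{r_H}^\infty\frac{a}{W}\,dr .
\ee
Here $S$ is the Wald entropy computed in Ref.~\cite{FL}, and $\Phi=\sqrt{\kappa/2}\,[{\cal V}(r_H)-{\cal V}(\infty)]$. The relation extends to $T=0$ by continuity, so
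\be
\partial M_{ext}/\partial q=\Phi>0 .\label{mono}
\ee
We define
\be
M_*(p)=\lim_{q\downarrow0}M_{ext}(p,q).
\ee
By (\ref{mono}), \emph{a BH with mass $M$, magnetic charge $p>0$ and some non-zero electric charge exists if and only if $M>M_*(p)$.} One might expect $M_*$ to be the lowest mass of the magnetic BHs. The next two sections show that this fails for small $p$.

\section{Main Characteristics of the Solutions: $\gamma>0$}\label{pos}

We first compare the mass with that of an RN BH of the same size and charges:
\be
2M<r_H+\frac{\rho^2}{r_H}\qquad\text{for all }r_H\geq\rho .\label{upper}
\ee
Since $\Delta(\rho)>0$, we may take $r_H=\rho$. Thus BHs with $M<\rho$ exist for all charges and all $\gamma>0$, and $M_{ext}<\rho$.

To prove (\ref{upper}) we may assume $M>0$, so that $f<1$ at large $r$. Let
\be
y_{RN}=(r-r_H)\left(1-\frac{\rho^2}{rr_H}\right),\qquad y_{RN}'=1-\frac{\rho^2}{r^2}.\label{yRN}
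\ee
Let $r_1$ be the largest exterior radius at which $f=1$, or $r_1=r_H$ if there is none. In the first case $y(r_1)\geq r_1>y_{RN}(r_1)$, and in the second both functions vanish. For $r>r_1$ we have $W>r^2$ and $N\geq1$, so $y'>y'_{RN}$ by (\ref{Eyw}). The limit of $y-y_{RN}$ at infinity is therefore positive, which is (\ref{upper}).

Next we find the sharp lower bound on the mass for $p>0$. By (\ref{YU}), $U$ has a single minimum, at the positive root $r_t$ of
\be
r^6-\beta p^2r^2-2\beta^2p^2=0 .
\ee
The result is
\be
M_*(p)=\frac12\max\left\{Y(p),\;-\frac1\beta\,U\big(\max(p,r_t)\big)\right\}.\label{Mstar}
\ee
The first entry gives the extremal magnetic mass $Y(p)/2$ of Ref.~\cite{Verbin}. The second expresses the requirement $W>0$, which does not arise for $q=0$.

For the proof, apply (\ref{int}) to the extremal dyon. It gives $2M_{ext}>Y(r_{ext})$, and $2\beta M_{ext}>-U(r)$ for all $r\geq r_{ext}$. Since $r_{ext}\downarrow p$ as $q\downarrow0$, $M_*$ is not smaller than the right-hand side of (\ref{Mstar}). Conversely, let $M$ exceed that value. The magnetic solution of mass $M$ then has $w>0$ on $[p,\infty)$ and $y(p)<0$. Both properties persist for small $q$, by (\ref{ms}). The perturbed solution has a horizon, so $M\geq M_*$. This proves (\ref{Mstar}).

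The two entries behave very differently at small $p$. For the first we write
\be
Y(p)=2p-\int_p^\infty(N^{3/4}-1)\left(1-\frac{p^2}{r^2}\right)dr\;\geq\;2p-\frac{\beta^{3/4}}{4\sqrt p},\label{Yb}
\ee
using $N^{3/4}-1\leq z^{3/4}$. Rescaling $r$ by $p$ and using dominated convergence shows that $Y(p)\sim-\beta^{3/4}/(4\sqrt p)$ as $p\to0$. The masses of the magnetic BHs are thus unbounded from below.

For the second entry we use $U=r^3+\int_r^\infty(3r^2-U')\,dr$, with
\be
3r^2-U'=3r^2\left[1-N^{3/4}(1-z)\right]+6\beta zN^{3/4}.
\ee
This is at least $6\beta z$ for all $z\geq0$, and at most $3r^2z+6\beta z(1+3z/4)$ for $z\leq1$. Therefore
\be
2\sqrt2\,\beta p\leq r^3+\frac{2\beta^2p^2}{r^3}\leq U(r)\leq r^3+\frac{2\beta^2p^2}{r^3}+\frac{3\beta p^2}{r}+\frac{9\beta^3p^4}{14r^7},\label{Ub}
\ee
where only the last inequality needs $z\leq1$. For $p\leq\sqrt\beta$ the radius $r=(2\beta^2p^2)^{1/6}$ satisfies $r\geq p$ and $z\leq1$. Evaluating (\ref{Ub}) there, and using $2^{-1/6}\cdot93/28<3$, we obtain
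\be
M_*(p)\geq-\sqrt2\,p-\tfrac32\,\beta^{-1/3}p^{5/3}\qquad(p\leq\sqrt\beta).\label{Mb}
\ee
Together with the first inequalities in (\ref{Ub}), this gives for $p\to0$
\be
M_{ext}(p,0)\sim-\frac{\beta^{3/4}}{8\sqrt p}\to-\infty,\qquad\text{but}\qquad\lim_{q\downarrow0}M_{ext}(p,q)\sim-\sqrt2\,p\to0 .\label{jump}
\ee
The extremal mass is discontinuous at $q=0$, and the jump can be arbitrarily large.

A bound independent of both charges follows at once. For $p\leq\sqrt\beta/8$, Eq.~(\ref{Mb}) gives $M_*>-0.224\sqrt\beta$. For $p\geq\sqrt\beta/8$, Eq.~(\ref{Yb}) gives $M_*\geq(1-\sqrt8)\sqrt\beta/8>-0.229\sqrt\beta$. For $p=0$ we have $2M>Y(r_H)=r_H$. Hence \emph{every BH with $Q\neq0$ obeys}
\be
M>-0.23\,\sqrt{2\gamma\kappa}.\label{univ}
\ee
The constant in (\ref{univ}) is not optimal; the sharp statement is (\ref{Mstar}). Since $U>0$, dyons of negative mass exist exactly when $Y(p)<0$. This is the range $0<P<0.395\ldots\gamma^{1/2}$ found in Ref.~\cite{Verbin} for the magnetic case.

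The magnetic BHs with $M<M_*$ have $W<0$ in a shell outside the horizon. By (\ref{EV}), $W/r^2$ is the radial permittivity, so an electric flux would produce a divergent field on the boundary of that shell. The inequality $W>0$ is also one of the stability conditions for magnetic BHs found in Refs.~\cite{CDT,SKH}.

Finally we turn to the interior. \emph{Every non-extremal BH with $\gamma>0$ and $p,q>0$ has exactly two horizons and ends at a curvature singularity.} We use the curvature scalars
\be
K_1=\frac{1-f}{r^2},\qquad K_2=\frac{1-f-rf'}{r^2},\qquad K_3=\frac{2fa'}{ra}.
\ee
Up to sign, $K_1$ is the sectional curvature tangent to the spheres, $K_2$ is an eigenvalue of the Einstein tensor, and $K_3$ is a difference of two eigenvalues.

If $r_{min}>0$, then $w=w_0-u$ has a limit there, because $u$ is monotonic and smaller than $w_0$. The limit must be zero, or the solution could be continued. So $f\to1+r_{min}^2/\beta>0$, while $f'$ and $K_2$ diverge by (\ref{Ef}).

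If $r_{min}=0$, then $y\geq Y-2M\to+\infty$, and again $f>0$ near $r_{min}$. If $K_1$ and $K_2$ are bounded, then $f\to1$ and $rf'\to0$. Eq.~(\ref{Ef}) then gives $q^2/W\sim6z$, and $K_3$ diverges by (\ref{Ea}). In both cases there is an inner horizon, by Sec.~\ref{exist}.

\section{Main Characteristics of the Solutions: $\gamma<0$}\label{neg}

The comparison with RN is now reversed, and it holds for every BH:
\be
2M>r_H+\frac{\rho^2}{r_H}\geq2\rho .\label{lower}
\ee
At a point where $f=1$, Eq.~(\ref{Ef}) gives $Nrf'=6z-\rho^2/r^2<0$. So $f$, which starts from zero at the horizon, stays below 1. It follows that $r^2+\beta\leq W<r^2$ in the exterior, and
\be
0\leq\Delta(r)\leq1-\frac{p^2}{r^2}-\frac{q^2}{W}<1-\frac{\rho^2}{r^2}.
\ee
Since $N\leq1$, we get $y'<y'_{RN}$ with $y_{RN}$ of (\ref{yRN}). Integration gives (\ref{lower}).

The sharp bound at fixed magnetic charge is
\be
M_*(p)=\tfrac12\,Y\!\left(\max\big(p,\sqrt{|\beta|}\big)\right).\label{Mstarneg}
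\ee
Indeed, $r_{ext}\to\max(p,\sqrt{|\beta|})$ as $q\to0$, by (\ref{rext}). The condition $\Delta(r_{ext})=0$ implies $r_{ext}^2-|\beta|\geq q^2$, so (\ref{int}) gives
\be
0<2M_{ext}-Y(r_{ext})\leq q^2\int_{r_{ext}}^\infty\frac{dr}{r^2-|\beta|}=O\big(q^2|\ln q|\big).
\ee
At $p=0$, Eq.~(\ref{Mstarneg}) becomes $M_*=\sqrt{|\beta|}/2$, the limit noticed in Refs.~\cite{CDT,SKH}.

For $0<p<\sqrt{|\beta|}$ the limit $q\to0$ is again discontinuous. The magnetic family has no extremal member in this range. It continues down to $r_H=r_s$, where its temperature diverges \cite{Verbin}. Since $p<r_s<\sqrt{|\beta|}$, its limiting mass $Y(r_s)/2$ is strictly below $M_*$. Any electric charge removes the segment $r_s<r_H\leq\sqrt{|\beta|}$, and the family then ends at zero temperature.

The interior is governed by a linear inequality between the charges. \emph{For $p,q>0$, non-extremal BHs with a single horizon exist if and only if}
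\be
3\big(p-\sqrt{|\beta|}\big)\geq\sqrt7\,q,\qquad\text{that is,}\qquad P\geq2|\gamma|^{1/2}+\frac{\sqrt7}{3}\,Q .\label{thresh}
\ee
\emph{When (\ref{thresh}) holds, all sufficiently massive BHs are of this kind and end at a spacelike singularity at $r_s$. When it fails, all non-extremal BHs have two horizons and end at a timelike singularity at $r_s$.}

To see this, note first that $r_{min}=r_s$. Going inwards, $w$ cannot reach zero at $r>r_s$, because (\ref{Eyw}) gives $w'<0$ for small $w$. Nor can it diverge, because $w'$ is bounded for large $w$. With $\zeta=(r_s/r)^4$, Eq.~(\ref{EW}) becomes
\be
NrW'=B(\zeta,W)\equiv3r_s^2\big(\zeta^{-1/2}+\zeta^{1/2}\big)-6|\beta|\zeta-(1+6\zeta)W-\frac{|\beta|q^2}{W}.
\ee
For $W>0$ the function $B$ decreases strictly with $\zeta$ on $(0,1]$. At $\zeta=1$ its maximum over $W>0$ is attained at $W_c=q\sqrt{|\beta|/7}$ and equals
\be
B(1,W_c)=6(r_s^2-|\beta|)-14W_c=2\sqrt{|\beta|}\left[3\big(p-\sqrt{|\beta|}\big)-\sqrt7\,q\right].\label{Bmax}
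\ee

If (\ref{thresh}) fails, then $B\leq-\delta<0$ near $\zeta=1$, uniformly in $W$, since $\max_WB$ is continuous in $\zeta$. As $1/N$ is not integrable at $r_s$, we get $W\to+\infty$. Thus $f\to+\infty$, $K_1$ diverges, and there is an inner horizon.

If (\ref{thresh}) holds, then $B(\zeta,W_c)>0$ for $\zeta<1$, so solutions can cross the level $W=W_c$ only upwards as $r$ increases. Fix $r_1>r_s$. The solution with $W(r_1)=W_c$ stays above $W_c$ for $r>r_1$. It obeys $w'=U'+O(1)$, so $W\sim r^2$, and it is asymptotically flat with some mass $M_1$.

Since $w=U+2\beta m$ decreases with the mass, every solution with $M\geq M_1$ has $W\leq W_c$ at $r_1$, and hence on all of $(r_s,r_1]$. On this interval (\ref{Bmax}) and (\ref{Ea}) give
\be
|\beta|f=W-r^2+|\beta|\leq-\tfrac47\big(r_s^2-|\beta|\big)<0,\qquad Nr\frac{a'}{a}\leq3-7=-4 .
\ee
So the solution is a BH without an inner horizon, and $K_3$ diverges at $r_s$.

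\section{Comparison with the Magnetic and Electric Black Holes}\label{comp}

At $q=0$, Eqs.~(\ref{solpos}) and (\ref{solneg}) are the magnetic solution of Refs.~\cite{FL,Verbin}. At $p=0$ they give the electric BHs, with $Y=k=r$, and with $w_0=r^3+2\beta M$ for $\gamma>0$ or $w_0=r^3+\beta r_H$ for $\gamma<0$.

For a quantitative check, differentiate (\ref{func}) with respect to $\beta$ at $\beta=0$, where $E=q/r^2$, $r_{ext}=\rho$ and $a_E\simeq1+\beta(3p^2-q^2)/4r^4$. This gives
\be
M_{ext}=\rho\left[1-\frac{\beta\,(p^2+3q^2)}{20\rho^4}+O(\beta^2)\right].\label{first}
\ee
The examples of Ref.~\cite{Verbin} have $|\beta|/\rho^2=1/16$ and mass parameter $\mu=4M/\rho$. The extremal values compare as follows:
\begin{center}
\begin{tabular}{lcccc}
\hline
 & \multicolumn{2}{c}{magnetic} & \multicolumn{2}{c}{electric}\\
 & $\gamma>0$ & $\gamma<0$ & $\gamma>0$ & $\gamma<0$\\
\hline
Eq.~(\ref{first}) & 3.9875 & 4.0125 & 3.9625 & 4.0375\\
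Ref.~\cite{Verbin} & 3.988 & 4.013 & 3.9622 & 4.0372\\
\hline
\end{tabular}
\end{center}
First-order shifts of this kind are familiar from work on the weak gravity conjecture \cite{KMP}. Eqs.~(\ref{upper}) and (\ref{lower}) show that in this theory the sign of the shift never changes at finite coupling.

The magnetic solution is a finite expression, whereas ours is an infinite series. This difference is unavoidable. Call a function of $r$ \emph{closed-form} if it belongs to an iterated strongly normal extension of the differential field $\mathbb C(r)$ \cite{KRS}. This class contains everything built from rational functions in finitely many steps by algebraic operations, integration, exponentiation, solving linear differential equations of any order, and applying elliptic functions. Hypergeometric, Bessel and Heun functions are included. In Appendix~\ref{B} we prove:
\begin{quote}
\emph{If $\gamma Q\neq0$, no solution $f(r)$ of Eq.~(\ref{Ef}) is closed-form, for any mass and any magnetic charge.}
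\end{quote}
The RN and magnetic solutions are therefore the only closed-form members of the family.

\section{Conclusion}\label{concl}

We have extended the exact magnetic BHs of the vector-tensor Horndeski theory to the full three-parameter dyonic family, at arbitrary coupling. The BHs are labelled by $r_H\geq r_{ext}$, and their metric is given by the convergent series (\ref{solpos}) and (\ref{solneg}), which cannot be summed in closed form. Their mass obeys the variational principle (\ref{var}), the comparison inequalities (\ref{upper}) and (\ref{lower}), and the sharp bounds (\ref{Mstar}) and (\ref{Mstarneg}).

Three unusual features of the magnetic BHs turn out to require exactly zero electric charge: the unbounded negative masses for $\gamma>0$, the infinite-temperature endpoint for $\gamma<0$, and the absence of an inner horizon for $\gamma<0$ and $P<2|\gamma|^{1/2}$. Negative masses as such survive, within the bound (\ref{univ}).

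We have assumed spherical symmetry and a vanishing cosmological constant, and we have not addressed stability. The natural next step is to extend the perturbation analysis of Refs.~\cite{CDT,SKH} to the dyonic backgrounds found here.

\appendix

\section{Appendix: Solving Equation (\ref{ueq})}\label{A}

Let $w=w_0-u>0$ be the actual solution, on $(r_{min},\infty)$ for $\gamma>0$ or on $[r_H,\infty)$ for $\gamma<0$. Eq.~(\ref{ueq}) shows that $u\geq0$. So $w_0>0$, and all the coefficients (\ref{rec}) are non-negative. Define
\be
\Sigma_n=\sum_{j=1}^n\varepsilon^ju_j,\qquad V_n=\sum_{j=0}^n\varepsilon^jv_j .
\ee
The recursion implies
\be
\Sigma_n=\varepsilon\,{\cal I}[kV_{n-1}],\qquad w_0V_n\leq1+\Sigma_nV_{n-1}.
\ee
Clearly $V_0\leq1/w$. If $V_{n-1}\leq1/w$, then $\Sigma_n\leq u$ and $w_0V_n\leq1+u/w=w_0/w$. By induction all the integrals exist, and the increasing sequences $\Sigma_n$ and $V_n$ have limits $\Sigma\leq u$ and $V\leq1/w$.

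Summing (\ref{rec}) and using monotone convergence gives $w_0V=1+\Sigma V$ and $\Sigma=\varepsilon\,{\cal I}[kV]$. So $\Sigma$ solves (\ref{ueq}). Then $w_0-\Sigma$ and $w$ are positive solutions of (\ref{Eyw}) with the same initial data, at infinity for $\gamma>0$ and at $r_H$ for $\gamma<0$. By uniqueness for (\ref{ms}), $\Sigma=u$.

For the rate, fix an interval $[r_1,\infty]$, with $r_1>r_{min}$ for $\gamma>0$ and $r_1=r_H$ for $\gamma<0$. It is compact in the variable $s$. The solution with the same initial data therefore exists there, with $W>0$, for some charge $\bar q>q$. The argument above used only $w>0$, so it applies to this solution $\bar u$, which has the same coefficients $u_j$. Hence
\be
0\leq u-\Sigma_n=\sum_{j>n}\left(\frac q{\bar q}\right)^{2j}(|\beta|\bar q^2)^ju_j\leq\left(\frac q{\bar q}\right)^{2n+2}\bar u .
\ee
The function $\bar u$ is bounded on the interval and smaller than $w_0$. This proves uniform geometric convergence and (\ref{err}). For $\gamma<0$, Sec.~\ref{exist} shows that the extremal charge is an admissible value of $\bar q$ in (\ref{err}).

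\section{Appendix: Absence of a Closed Form}\label{B}

Set $b=\beta p^2$ and $c=\beta q^2\neq0$, and let $r$ be complex. It suffices to treat Eq.~(\ref{EW}), whose coefficients are rational.

\subsection{Algebraic Solutions}

Suppose $W$ is an algebraic solution. All its branches solve (\ref{EW}), and their sum $\Theta(r)$ is rational. We locate the poles of $\Theta$ using Puiseux expansions.

If a branch diverges at $r_0\neq0$, then $w'=U'+cN^{3/4}/W=O(N^{3/4})$ near $r_0$. When $N(r_0)\neq0$ this makes $W$ bounded, a contradiction. When $N(r_0)=0$ it gives $W=C/(rN^{7/4})+O(1)$ with constant $C$. So $\Theta$ has the same form, and being rational it is bounded at $r_0$.

At $r=0$ with $p\neq0$, a behaviour $W\sim\alpha r^\nu$ with $\nu<0$ would leave the term $b(\nu-6)\alpha r^{\nu-4}$ unbalanced in (\ref{EW}). With $p=0$ a divergent branch obeys $(rW)'=O(1)$, so $W=O(1/r)$. In all cases $r\Theta(r)$ is a polynomial.

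At infinity the leading terms of (\ref{EW}) are $(rW)'\simeq3r^2+c/W$. They balance only if $W\sim r^2$ or $W\sim-c/3r^2$. In the first case (\ref{Eyw}) gives $w=U+C-c/r+o(1/r)$, where $U=r^3+3b/4r+O(r^{-3})$. Therefore
\be
W=r^2+\frac Cr-\frac{\beta\rho^2}{r^2}+o(r^{-2}).
\ee
If there are $n_1$ branches of the first kind and $n_2$ of the second, the coefficient of $r^{-2}$ in $\Theta$ is $-\beta(n_1\rho^2+n_2q^2/3)\neq0$. This is impossible when $r\Theta$ is a polynomial. So there are no algebraic solutions.

\subsection{Transcendental Solutions}

We use Theorem 1.1(i) of Kumbhakar, Roy and Srinivasan \cite{KRS}. For our equation it states the following. If a non-algebraic solution lies in an iterated strongly normal extension of $\mathbb C(r)$, then there are a finite algebraic extension $K$ of $\mathbb C(r)$ and an element $t\in K(W)$, transcendental over $K$, such that
\be
Dt=a_2t^2+a_1t+a_0\qquad\text{or}\qquad(Dt)^2=\alpha^2(4t^3-g_2t-g_3).\label{RW}
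\ee
Here $a_i,\alpha\in K$, $g_2$ and $g_3$ are constants, and $D$ is the derivation defined by the equation. We enlarge $K$ to contain $N^{1/4}$. Then $K(W)=K(w)$ and
\be
D=\partial_r+X\partial_w,\qquad X=U'+\frac{ck}{w},\qquad\partial_wD=D\partial_w+X_w\partial_w .
\ee

In the first case of (\ref{RW}) put $h=t_w$, which obeys $Dh/h=2a_2t+a_1-X_w$. In the second put $h=t_w(4t^3-g_2t-g_3)^{-1/2}$, which obeys $Dh/h=-X_w$, and set $a_2=0$. In both cases $\sigma=h_w/h$ belongs to $K(w)$ and satisfies $D\sigma+X_w\sigma=2a_2h-X_{ww}$. One more differentiation shows that $\tau=\sigma_w-\sigma^2/2\in K(w)$ satisfies
\be
D\tau+2X_w\tau+X_{www}=0 .\label{tau}
\ee
Expanding $\tau=\sum_{j\leq n}\tau_j(r)w^j$ about $w=\infty$, with $\tau_j\in K$, gives
\be
\tau_j'+(j+1)U'\tau_{j+1}+j\,ck\,\tau_{j+2}=6ck\,\delta_{j,-4}.\label{taurec}
\ee
We show that no such $\tau$ exists.

\medskip\noindent\emph{The case $p\neq0$.} This step parallels the treatment of Abel equations in Ref.~\cite{KRS}. At $r=0$ the differentials
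\be
U'dr=3r^{-7}(r^4+b)^{3/4}(r^6-br^2-2\beta b)\,dr,\qquad k\,dr=r^{-9}(r^4+b)^{5/2}dr
\ee
have the non-zero residues $\frac34b^{3/4}$ and $\frac{15}8b^{1/2}$. On the conjugate branch $N^{1/4}\to-N^{1/4}$ the first changes sign and the second does not. Hence no non-trivial constant linear combination of $U'$ and $k$ has an algebraic primitive.

If $\tau=0$ or its degree is $n\leq-4$, Eq.~(\ref{taurec}) gives $\tau_{-4}'=6ck$, which is excluded. If $n\geq-3$, then $\tau_n$ is a non-zero constant and
\be
\tau_{n-1}'=-n\tau_nU'+6ck\,\delta_{n,-3}.
\ee
This forces $n=0$, with $\tau_{-1}$ constant. But then $\tau_{-2}'=\tau_{-1}U'+2c\tau_0k$, which is excluded as well.

\medskip\noindent\emph{The case $p=0$.} Now $U'=3r^2$ and $k=r$, and the equation is of Li\'enard type. Algebraic curves and Liouvillian first integrals of such systems were studied in Refs.~\cite{Odani,LV}. For the wider class considered here we argue directly.

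At a pole $w=\varphi(r)\neq0$ of $\tau$, the most singular term of (\ref{tau}) gives $\varphi'=X(r,\varphi)$. This would be an algebraic solution, so $\tau$ must be a Laurent polynomial in $w$. If its lowest power were $l<-2$, Eq.~(\ref{taurec}) with $j=l-2$ would give $\tau_l=0$. The equations with $j=-4$, $-3$ and $-1$ then give in turn
\be
\tau_{-2}=-\frac32,\qquad\tau_{-1}=\frac{3r}{c},\qquad\tau_1=\frac{3}{c^2r}.
\ee
On the other hand, $U'$ and $k$ are polynomials, so solving (\ref{taurec}) downwards from $j=n$ shows that every $\tau_j$ is a polynomial in $r$. This contradicts the expression for $\tau_1$ and completes the proof.

\end{document}
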